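\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\setlist{nolistsep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\PW}{(\mathrm{P}_W)}
\newcommand{\UW}{(\mathrm{U}_W)}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{\bfseries Uniform distribution in finite volume homogeneous spaces along curves from a Hardy field}
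\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the equidistribution theorems of Ratner and Shah to curves $\phi$ in $\SL_n(\R)$ whose entries lie in an arbitrary Hardy field, with no restriction on growth. We prove that
\begin{itemize}
\item if $\phi$ is non-contracting, then for a weight $W$ depending only on $\phi$, every trajectory $\phi(t)x$ in a finite volume homogeneous space is uniformly distributed with respect to $W$-averages in an explicit closed orbit. This removes the hypothesis of polynomial boundedness from a theorem of Bersudsky, Shah and Xing; and
\item the weights that work in all spaces, and hence the curves for which Ces\`aro averages suffice, are characterized by an inequality for the linear actions of $\phi$. For unipotent curves it can be read off from the abelianization.
\end{itemize}
\end{abstract}

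\tableofcontents

\section{Introduction}

Ratner's theorems describe how every orbit of a unipotent flow distributes in a homogeneous space of finite volume. Many of their applications depend on the description surviving when the flow is replaced by a more general path. This article treats paths whose coordinates come from a Hardy field. Its main results, Theorems \ref{A}, \ref{B} and \ref{C}, carry the method of weighted averages that Richter \cite{Ri} developed for nilmanifolds over to the setting of Ratner's theorems.

Let $\Gamma$ be a lattice in a Lie group $G$. A \emph{finite volume orbit} in $G/\Gamma$ is a closed orbit $Y$ of a closed subgroup of $G$ that carries an invariant probability measure $\mu_Y$. A \emph{Hardy field} is a field of germs at $\infty$ of real functions that is closed under differentiation. Examples are Hardy's logarithmico-exponential functions and the functions definable in any o-minimal expansion of $\R$. Throughout, $\Hardy$ is a Hardy field containing $\R$. A \emph{Hardy curve} is a continuous map $\phi\colon[1,\infty)\to\SL_n(\R)$ with entries in $\Hardy$, and a \emph{weight} is a function $W\in\Hardy$ tending to $\infty$. We write $f\prec g$ if $f/g\to0$.

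\begin{Definition}
A curve $(x_t)$ in $G/\Gamma$ is \emph{uniformly distributed with respect to $W$-averages} in a finite volume orbit $Y$ if, for some large $t_0$,
\[
\lim_{T\to\infty}\frac1{W(T)}\int_{t_0}^T F(x_t)W'(t)\,dt=\int F\,d\mu_Y\qquad\text{for all }F\in C_c(G/\Gamma).
\]
For $W(t)=t$ these are the Ces\`aro averages.
\end{Definition}

Ratner \cite{Ra2} proved uniform distribution for unipotent one-parameter subgroups, and Shah \cite{Sh94} for polynomial curves. Peterzil and Starchenko \cite{PS} treated curves in nilmanifolds that are definable in a polynomially bounded o-minimal structure. To go further one needs a condition that excludes diagonal flows. All representations below are real and finite dimensional, and carry a Euclidean norm.

\begin{Definition}[cf.\ \cite{BSX}]
A Hardy curve $\phi$ is \emph{non-contracting} if $\phi(t)v\not\to0$ for every non-zero vector $v$ in every rational representation of $\SL_n(\R)$.
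\end{Definition}

Curves in a unipotent group are non-contracting. By an inequality of Shah and Yang \cite{SY} (see \cite[\S2.1]{BSX}), it is enough to test decomposable vectors in $\bigwedge^k\R^n$. The condition is therefore indispensable, since a curve violating it has a divergent trajectory in $\SL_n(\R)/\SL_n(\Z)$.

A non-contracting curve has a \emph{hull} $H$. This is a subgroup generated by unipotent one-parameter subgroups such that $\phi(t)H$ converges to a coset $gH$, and such that $\phi(t)v$ is bounded exactly when $H$ fixes $v$ (Lemma \ref{hull}). The strongest earlier result that we know of is the following.

\begin{Theorem}[Bersudsky, Shah and Xing \cite{BSX}]\label{BSX}
Let $\phi$ be a non-contracting curve definable in a polynomially bounded o-minimal structure. Let $G\subset\SL_n(\R)$ be a closed subgroup containing the curve and $\Gamma$ a lattice in $G$. For every $x\in G/\Gamma$, the trajectory $\phi(t)x$ is uniformly distributed with respect to Ces\`aro averages in $g\overline{Hx}$.
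\end{Theorem}

This says nothing about curves involving $\log t$, $t\log t$ or $e^t$. As observed in \cite{PS,BSX}, the statement fails in every other o-minimal structure, because $\log t$ is not uniformly distributed modulo $1$. The proof breaks down as well. It rests on the $(C,\alpha)$-good property of Kleinbock and Margulis \cite{KM}, which both $\log t$ and $e^t$ violate on long intervals.

On nilmanifolds, Richter overcame the first obstacle by adapting the method of summation to the functions. For commuting $a_1,\dots,a_k$ and $f_1,\dots,f_k\in\Hardy$ of polynomial growth, he found a weight $W$ for which $a_1^{f_1(n)}\cdots a_k^{f_k(n)}\Gamma$ is uniformly distributed in sub-nilmanifolds along residue classes \cite[Theorem D]{Ri}. For the circle, see Boshernitzan \cite{Bo} and Reilly \cite{Re}. This leaves two questions. Does every non-contracting Hardy curve obey Ratner's theorem for some weight? If so, for which weights? We answer both. The first answer involves the following condition.

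\medskip
\noindent\textbf{Property $\PW$:} For every vector $v$ in a rational representation of $\SL_n(\R)$, either $\phi(t)v$ is bounded or $\|\phi(t)v\|\succ W(t)^c$ for some $c>0$.

\begin{Maintheorem}\label{A}
Let $\phi$ be a non-contracting Hardy curve with hull $H$ and $\phi(t)H\to gH$. Then $\PW$ holds for some weight $W$. For any such $W$, any closed subgroup $G\subset\SL_n(\R)$ containing the curve, any lattice $\Gamma$ in $G$ and any $x\in G/\Gamma$, we have $gH\subset G$, and $\phi(t)x$ is uniformly distributed with respect to $W$-averages in the finite volume orbit $g\overline{Hx}$.
\end{Maintheorem}

In a polynomially bounded structure, every unbounded function is asymptotic to a multiple of a positive power of $t$ \cite{Mi}. So $\PW$ holds there with $W(t)=t$, and Theorem \ref{A} contains Theorem \ref{BSX}.

The exact condition on $W$ is a uniform version of non-contraction.

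\medskip
\noindent\textbf{Property $\UW$:} For every rational representation $V$ of $\SL_n(\R)$ there is $\kappa>0$ such that, for all large $T$,
\[
\sup\big\{\|\phi(t)v\|:\ T/2\le W(t)\le T\big\}\ge\kappa\|v\|\qquad\text{for all }v\in V.
\]

\begin{Maintheorem}\label{B}
For a Hardy curve $\phi$ and a weight $W$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Property $\UW$ holds.
\item For every rational representation $\pi\colon\SL_n(\R)\to\SL_N(\R)$, every closed subgroup $G\subset\SL_N(\R)$ containing the curve $\pi\circ\phi$, every lattice $\Gamma$ in $G$ and every $x\in G/\Gamma$, the trajectory $\pi(\phi(t))x$ is uniformly distributed with respect to $W$-averages in a finite volume orbit.
\item For every such $\pi$ and every $x\in\SL_N(\R)/\SL_N(\Z)$, all weak-$*$ limits of the $W$-averages of $\pi(\phi(t))x$ are probability measures.
\end{enumerate}
When they hold, the orbit in (ii) is given by the hull of $\pi\circ\phi$ as in Theorem \ref{A}.
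\end{Maintheorem}

For unipotent curves the criterion only involves the abelianization. By Lemma \ref{hull}, every such curve differs by a convergent factor from one of the following kind.

\begin{Maintheorem}\label{C}
Let $H\subset\SL_n(\R)$ be a connected Lie group of unipotent matrices and $\phi$ a Hardy curve in $H$. Suppose that $\chi\circ\phi$ is unbounded for every non-trivial continuous homomorphism $\chi\colon H\to\R$. Then $H$ is the hull of $\phi$. The conditions of Theorem \ref{B} hold if and only if for every such $\chi$ there is $c>0$ with $|\chi(\phi(t))|\succ W(t)^c$.
\end{Maintheorem}

\subsection{Examples}

Let $u_1,\dots,u_k$ be commuting unipotent one-parameter subgroups of $G$. Suppose that every non-trivial linear combination of $f_1,\dots,f_k\in\Hardy$ dominates a positive power of $t$ in absolute value, as is the case for $t$, $t\log t$, $e^t$. By Theorem \ref{C}, every trajectory $u_1(f_1(t))\cdots u_k(f_k(t))x$ is uniformly distributed with respect to Ces\`aro averages in $\overline{u_1(\R)\cdots u_k(\R)x}$.

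The threshold $W^c$ differs from the threshold $\log W$ that governs nilmanifolds in \cite{Ri}. For instance, $(\log t)^2$ is uniformly distributed modulo $1$. Yet for the horocycle flow $u$, the Ces\`aro averages of $u((\log t)^2)x$ lose mass for a residual set of $x\in\SL_2(\R)/\SL_2(\Z)$; see Section \ref{reduce}. Logarithmic averages converge for every $x$.

The curve $\phi(t)=\left(\begin{smallmatrix}e^t&e^t/t\\0&e^{-t}\end{smallmatrix}\right)$ sends every non-zero vector of $\R^2$ to infinity, so its hull is $\SL_2(\R)$. It satisfies $\PW$ with $W(t)=t$. Hence all its trajectories in finite volume quotients of $\SL_2(\R)$ are uniformly distributed in the whole space.

Our theorems concern continuous time. If $\phi'\phi^{-1}\to0$, they pass at once to the sequence $\phi(n)x$ with weights $W(n+1)-W(n)$, by uniform continuity of the test functions. For faster curves the discrete analogue would include Shah's conjecture on $u(n^c)x$, which we do not address.

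\subsection{The method}

The idea we take from \cite{Ri} is to use the Hardy field to change clocks in two ways. Running time by the fastest motion of the curve turns a shift of time into a translation of the space \cite[Proposition 6.1]{Ri}. This gives unipotent invariance; the group obtained is that of Peterzil and Steinhorn \cite{PSt}, as in \cite{PS,BSX}. Running time by a function slower than all others involved \cite[Corollary A.5]{Ri} makes the relevant ratios of functions grow at least linearly.

We use the slow clock to prove a \emph{one-sided} Remez inequality: a vector that is small during a fixed proportion of an interval was already small at its left endpoint. Tur\'an's first main theorem \cite{Tu} and the M\"untz--Remez inequality of Borwein and Erd\'elyi \cite{BE} have this form for exponentials and powers. We then show, by the rising sun argument of F.~Riesz, that the one-sided inequality can replace $(C,\alpha)$-goodness both in the non-divergence argument of \cite{KM} and in the linearization technique of Dani and Margulis \cite{DM}. The overall plan of the proof is that of \cite{Sh94,BSX}.

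\section{Preliminaries}

\subsection{Preliminaries on Hardy fields}\label{hardy}

We use the following standard facts \cite{Ro,Bo}. Each $f\in\Hardy$ is eventually monotone and eventually $C^k$ for every $k$, and it has a limit in $[-\infty,\infty]$. In particular l'H\^opital's rule always applies. Every finite dimensional subspace of $\Hardy$ has a basis $f_1\prec\dots\prec f_m$ of eventually positive functions.

After enlarging $\Hardy$, we may assume that it is real closed and closed under $\exp$, $\log$ and integration. If $S$ is a weight, then $\{f\circ S^{-1}:f\in\Hardy\}$ is a Hardy field with the same closure properties. The substitution $s=W(t)$ turns $W$-averages into Ces\`aro averages, so in proofs we may take $W(t)=t$.

We write $f\ll g$ if $f\le Cg$ for a constant $C$, and $|E|$ for the Lebesgue measure of a set $E$, which is always assumed measurable.

\subsection{Preliminaries on the hull}

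An algebraic subgroup of $\SL_n(\C)$ is \emph{observable} if it is the stabilizer of a vector in a rational representation. Unipotent subgroups are observable, and so is the identity component of an observable subgroup. Every rational representation of an observable subgroup embeds in one of $\SL_n(\C)$ \cite{BHM,Gr}. The same then holds for real representations, by complexifying and restricting scalars.

A subgroup $H\subset\SL_n(\R)$ generated by unipotent one-parameter subgroups is the identity component of the real points of its Zariski closure $\mathbf H$ \cite[Lemma 2.9]{Sh91}. By a rational representation of $H$ we mean one of $\mathbf H$.

For o-minimal curves the next lemma is proved in \cite[\S2.2]{BSX}.

\begin{Lemma}\label{hull}
Let $\phi$ be a non-contracting Hardy curve. There are a subgroup $H$ generated by unipotent one-parameter subgroups and Hardy curves $\beta,\psi$ such that $\phi(t)=\beta(t)\psi(t)$ for large $t$, the curve $\beta$ converges to some $g\in\SL_n(\R)$, and $\psi$ lies in $H$. Every rational representation $V$ of $H$ embeds in one of $\SL_n(\R)$, and each $v\in V$ is either fixed by $H$ or satisfies $\|\psi(t)v\|\to\infty$.
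\end{Lemma}

\begin{proof}
Call a vector $v$ in a rational representation of $\SL_n(\R)$ \emph{bounded} if $\phi(t)v$ is bounded, in which case $\phi(t)v$ converges. Let $\mathbf H_1\subset\SL_n(\C)$ be the common stabilizer of all bounded vectors. By noetherianity it is the stabilizer of a single bounded vector $v_0$. Put $w=\lim\phi(t)v_0$ and $O=\SL_n(\C)v_0$.

We show that $w\in O$, using a device from \cite{Ke}. Otherwise $w$ lies in the Zariski closed invariant set $\overline O\setminus O$. Choose a real polynomial that vanishes on this set but not at $v_0$, and let $P$ be the finite dimensional span of its translates. Evaluation gives an equivariant polynomial map $\mathrm{ev}$ to $P^*$ with $\mathrm{ev}(v_0)\ne0$ and $\phi(t)\mathrm{ev}(v_0)\to\mathrm{ev}(w)=0$. This contradicts non-contraction.

The orbits of $\SL_n(\R)$ are open in the set of real points of $O$, so $w\in\SL_n(\R)v_0$. Apply a continuous semialgebraic section of the orbit map, defined near $w$, to $\phi(t)v_0$. Since $\Hardy$ is real closed, this gives a convergent Hardy curve $\beta$ with $\beta(t)v_0=\phi(t)v_0$. After multiplying $\beta$ on the right by a constant, $\psi=\beta^{-1}\phi$ eventually lies in the identity component $H$ of $\mathbf H_1(\R)$. The Zariski closure $\mathbf H=\mathbf H_1^\circ$ of $H$ is observable. This gives the embedding property, and the dichotomy for $v$ follows from the definition of $\mathbf H_1$.

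Let $\mathbf H^+$ be the Zariski closure of the group generated by the unipotent one-parameter subgroups of $H$. The quotient $\mathbf H/\mathbf H^+$ is reductive, and the identity component of its real points is the product of a compact group and a central split torus. Suppose the quotient is non-trivial. Then it has a non-trivial irreducible real representation, on which $H$ acts by scalar multiples of isometries for a suitable norm. In this representation or its dual, $\psi$ is bounded. This contradicts the dichotomy, so $\mathbf H=\mathbf H^+$.
\end{proof}

\subsection{Preliminaries on homogeneous spaces}

Here $G$ is a connected Lie group with Lie algebra $\g$, and $\Gamma$ is a lattice in $G$. For a connected subgroup $L$, let $p_L\in\bigwedge^{\dim L}\g$ be the wedge of a basis of its Lie algebra.

\begin{Theorem}[\cite{Ra1,Ra2}, {\cite[\S\S2--3]{DM}}; see also \cite{MS}]\label{ratner}
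There is a countable family $\mathscr L$ of closed connected subgroups of $G$, each meeting $\Gamma$ in a lattice, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $U$ is generated by $\Ad$-unipotent one-parameter subgroups and $g\in G$, then $\overline{Ug\Gamma}=gL\Gamma$ for some $L\in\mathscr L$ containing $g^{-1}Ug$. If $U$ is a one-parameter group, its orbit through $g\Gamma$ is uniformly distributed in $gL\Gamma/\Gamma$.
\item For $L\in\mathscr L$, the set $\Gamma p_L$ has finitely many points in each bounded set. If $\gamma\in\Gamma$ normalizes $L$, then $\gamma p_L=\pm p_L$.
\end{enumerate}
\end{Theorem}

We describe the cusps in the language of \cite{KM}. Let $\mathcal P$ be a partially ordered set. A family of numbers $(h_p)_{p\in\mathcal P}$ is \emph{$(\epsilon,r)$-marked} if there is a chain $\Sigma\subset\mathcal P$, possibly empty, such that $h_p\le r$ for $p\in\Sigma$, and $h_p\ge\epsilon$ for every $p$ comparable with all elements of $\Sigma$.

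\begin{Proposition}\label{cusps}
There are $r_0>0$, finitely many quotients $\g_i$ of $\g$, partially ordered sets $\mathcal P_i$ whose chains have bounded size, and non-zero vectors $v_p\in\bigwedge\g_i$ for $p\in\mathcal P_i$, with the following properties. Each bounded set contains $v_p$ for only finitely many $p$. For $0<\epsilon\le r\le r_0$, the set of points $g\Gamma$ such that $(\|gv_p\|)_{p\in\mathcal P_i}$ is $(\epsilon,r)$-marked for every $i$ is relatively compact.
\end{Proposition}

\begin{proof}
This is the usual reduction (cf.\ \cite{Da,Sh94}). Divide $G$ by its largest amenable normal subgroup and split the image of $\Gamma$ into irreducible pieces (\cite[Chapter V]{Rag}, \cite[\S6]{BQ}). This gives a proper equivariant map $G/\Gamma\to\prod G_i/\Gamma_i$. Here $G_i$ is a semisimple quotient of $G$ with trivial center and no compact factors, and $\Gamma_i$ is an irreducible lattice. Compact factors $G_i/\Gamma_i$ can be ignored.

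Suppose $G_i$ has real rank one. By \cite{GR} there is a discrete $\Gamma_i$-invariant set of non-zero vectors in $\bigwedge\g_i$, attached to the cusps, such that no $g$ makes two of them (up to sign) of norm at most $r_0$. Moreover, the points $g\Gamma_i$ at which all of them have norm at least $\epsilon$ form a compact set. Let $\mathcal P_i$ be this set modulo signs, with the trivial order.

Otherwise $\Gamma_i$ is a non-uniform arithmetic lattice \cite{Ma}. It then preserves a lattice $\Lambda\subset\g_i$, and $g\Gamma_i\mapsto g\Lambda$ is a proper map. Let $\mathcal P_i$ be the set of non-zero primitive subgroups $\Delta\subset\Lambda$, ordered by inclusion, and let $v_\Delta$ be the wedge of a basis of $\Delta$. Take $r_0\le1$ and suppose $\Sigma$ is a marking chain for $g$. Given $0\ne w\in\Lambda$, let $\Delta$ be the largest member of $\Sigma\cup\{0\}$ not containing $w$. Let $\Delta'$ be the primitive subgroup spanned by $\Delta$ and $w$. It is comparable with all of $\Sigma$. So, with $v_0=1$, we get $\epsilon\le\|gv_{\Delta'}\|\le\|gv_\Delta\|\,\|gw\|\le\|gw\|$, and Mahler's criterion applies.
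\end{proof}

\section{Reducing Theorems \ref{A}, \ref{B} and \ref{C} to Theorem \ref{D}}\label{reduce}

The following statement is stable under passing to subgroups and quotients of $G$, which makes it suitable for induction.

\begin{Maintheorem}\label{D}
Let $H\subset\SL_n(\R)$ be generated by unipotent one-parameter subgroups. Let $\psi$ be a Hardy curve in $H$ such that in every rational representation $V$ of $H$:
\begin{enumerate}[label=$(\mathrm D_\arabic*)$]
\item each $v\in V$ is fixed by $H$ or satisfies $\|\psi(t)v\|\to\infty$;
\item there is $\kappa>0$ with $\sup_{t\in[T/2,T]}\|\psi(t)v\|\ge\kappa\|v\|$ for all large $T$ and all $v\in V$.
\end{enumerate}
Let $\rho$ be a continuous homomorphism from $H$ to a Lie group $G$ such that $\Ad\circ\rho$ is rational. Then:
\begin{enumerate}[label=(\roman*)]
\item $\rho(\psi(t))$ does not converge unless $\rho$ is trivial;
\item if $G$ is connected and $\Gamma$ is a lattice in $G$, then for every $x\in G/\Gamma$ the trajectory $\rho(\psi(t))x$ is uniformly distributed with respect to Ces\`aro averages in $\overline{\rho(H)x}$.
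\end{enumerate}
\end{Maintheorem}

Theorem \ref{D} is proved in Section \ref{main}. We also need the next proposition, which is proved in Section \ref{remez}.

\begin{Proposition}\label{PU}
For non-contracting Hardy curves, $\PW$ implies $\UW$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{B}]
We may take $W(t)=t$. Clearly (ii) implies (iii).

Assume (i). Since $\pi\circ\phi$ inherits $\UW$, we may suppose that $\pi$ is the identity. The curve $\phi$ is non-contracting, so we can write $\phi=\beta\psi$ as in Lemma \ref{hull}. By that lemma $\psi$ satisfies $(\mathrm D_1)$ and $(\mathrm D_2)$.

We first show that $H\subset G^\circ$. The group $G$ has a lattice, so it is unimodular, and hence $\phi(t)p_{G^\circ}=\pm p_{G^\circ}$ in $\bigwedge\mathfrak{sl}_n(\R)$. Therefore $H$ fixes $p_{G^\circ}$ and lies in the normalizer $P$ of $G^\circ$. Let $\rho\colon H\to P/G^\circ$ be the natural map. The representation $\Ad\circ\rho$ is a subquotient of $\mathfrak{sl}_n(\R)$, so it is rational. The image of $\phi$ in $P/G^\circ$ is constant by continuity, and $\beta=\phi\psi^{-1}$ converges in $P$. So $\rho(\psi(t))$ converges, and $\rho$ is trivial by Theorem \ref{D}(i).

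Thus $H\subset G^\circ$ and $g\in G$. Apply Theorem \ref{D}(ii) to the inclusion $H\to G^\circ$ and the space $G^\circ x$. It shows that $\psi(t)x$ is uniformly distributed in $\overline{Hx}$. As $\beta(t)\to g$, the trajectory $\phi(t)x$ is uniformly distributed in $g\overline{Hx}$. This proves (ii) and the last sentence of the theorem.

Now suppose (i) fails in a representation $V$. Then there are $T_i\to\infty$ and unit vectors $v_i\to v$ with $\sup_{[T_i/2,T_i]}\|\phi(t)v_i\|\to0$. Let $O_k$ be the set of unimodular lattices in $V$ that contain a vector $w\ne0$ with $\sup_{[T/2,T]}\|\phi(t)w\|<1/k$ for some $T>k$. This set is open.

It is also dense. Indeed, lattices containing a non-zero multiple of $v$ are dense. If $x$ is such a lattice and $r_i\to1$ are rotations with $r_iv=v_i$, then $r_ix\in O_k$ for large $i$. By Baire's theorem $\bigcap_kO_k$ is residual. For $x$ in this set, Mahler's criterion shows that at least half of the mass escapes along a subsequence. So (iii) fails.
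\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{PU} and the preceding proof, it remains to find $W$. Let $K$ be the field generated over $\R$ by the entries of $\phi$. If $K=\R$, any weight will do. Otherwise $K$ contains weights. Weights with $\log W_1\prec\dots\prec\log W_r$ are algebraically independent over $\R$, because distinct monomials in them have distinct growth. Since $K$ has finite transcendence degree, it contains a weight $W$ for which $\log W$ has minimal growth. For every vector $v$ we have $\|\phi(t)v\|^2\in K$, so $\PW$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $W(t)=t$. Orbits of unipotent groups are Zariski closed, so $\phi$ is non-contracting. Let $v$ be a vector not fixed by $H$. Its stabilizer is a proper connected subgroup of $H$, so it lies in the kernel of some non-trivial $\chi$. Then $\chi$ defines a regular function on the closed orbit of $v$, that is, $\chi(h)=P(hv)$ for a polynomial $P$. Consequently
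\[
|\chi(\phi(t))|\ll1+\|\phi(t)v\|^{\deg P}.
\]
So the bounded vectors are exactly those fixed by $H$. As $H$ is observable, it is the hull. The same inequality shows that the growth condition on the functions $\chi\circ\phi$ implies $\PW$, and hence $\UW$.

Conversely, suppose $f=\chi\circ\phi$ satisfies $\log|f|\prec\log t$ for some non-trivial $\chi$. Then $tf'/f\to0$, so $f(t)/f(T)\to1$ uniformly for $t\in[T/2,T]$. In the representation $\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$ of $H$, the vectors $v_T=(1,-1/f(T))$ satisfy $\sup_{[T/2,T]}\|\phi(t)v_T\|\to0$. This representation embeds in one of $\SL_n(\R)$, so $\UW$ fails.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{main}

Write $\sigma(t)=\rho(\psi(t))$, and let $\nu_T$ be the average of the point masses at $\sigma(t)x$ over $t\in[1,T]$. We show in turn that limits of $\nu_T$ are invariant under a unipotent flow, that no mass escapes, and that the limits avoid the singular sets of the flow. All three steps use the following inequality, whose proof is deferred to Section \ref{remez}.

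\begin{Proposition}[One-sided Remez inequality]\label{oneside}
Let $M(t)\colon V\to V$ be linear maps with entries in $\Hardy$ such that $M(t)v\not\to0$ for all $v\ne0$. For every $\delta>0$ there is $C\ge1$ with the following property. If $\epsilon>0$ and $a$ is large enough in terms of $M$, $\delta$ and $\epsilon$, then
\[
\|QM(a)v\|\le C\sup_{t\in E}\|QM(t)v\|+\epsilon\sup_{t\in E}\|M(t)v\|
\]
for all $b\in(a,4a]$, all $E\subset[a,b]$ with $|E|\ge\delta(b-a)$, all $v\in V$ and all orthogonal projections $Q$ of $V$. In particular, $\|M(a)v\|\le(C+1)\sup_E\|M(t)v\|$ for large $a$.
\end{Proposition}

By $(\mathrm D_1)$, this applies to $\psi$ in every rational representation of $H$.

\subsection{Unipotent invariance}

\begin{Lemma}\label{direction}
Suppose $\rho$ is non-trivial. There are a weight $\tau$ with $t\tau'(t)\to\infty$ and a non-zero $\xi_0\in\g$ with $\ad\xi_0$ nilpotent, such that $\tilde\sigma=\sigma\circ\tau^{-1}$ satisfies
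\[
\lim_{s\to\infty}\tilde\sigma(s+h)\tilde\sigma(s)^{-1}=\exp(h\xi_0)\qquad\text{for all }h\in\R.
\]
\end{Lemma}

\begin{proof}
We first choose a non-trivial rational representation $\Pi$ of $H$ whose derivative factors as $d\Pi=\Lambda\circ d\rho$. If $\Ad\circ\rho$ is non-trivial, we take it as $\Pi$. Otherwise $\rho(H)$ is central, so $\ker d\rho\supset[\h,\h]$, where $\h$ is the Lie algebra of $H$. The group $\mathbf H/[\mathbf H,\mathbf H]$ is a vector group. Hence there is a non-trivial polynomial homomorphism $\chi\colon H\to\R$ with $d\chi=0$ on $\ker d\rho$, and we take $\Pi=\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$.

Put $M=\Pi\circ\psi$ and $\xi=d\rho(\psi'\psi^{-1})$. Then $\det M=1$ and $M'=\Lambda(\xi)M$, and $M$ is unbounded by $(\mathrm D_1)$. Suppose $t\|\xi(t)\|$ is bounded. Gronwall's inequality gives $\|M(t)M(T)^{-1}\|\ll1$ for $t\in[T/2,T]$, and then $(\mathrm D_2)$ gives $\|M(T)v\|\gg\|v\|$ for all $v$. So $M^{-1}$ is bounded, and therefore so is $M$, a contradiction.

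Let $\tau'$ be the absolute value of a fastest growing coordinate of $\xi$. Then $t\tau'\to\infty$, and $\xi/\tau'$ tends to some $\xi_0\ne0$. The logarithmic derivative of $\tilde\sigma$ tends to $\xi_0$, which gives the stated limit. Likewise, with $\tilde M=M\circ\tau^{-1}$ and $J=\Lambda(\xi_0)$, we have $\tilde M(s+h)\tilde M(s)^{-1}\to e^{hJ}$ locally uniformly in $h$. Since $\ad\xi_0$ is $J$ or $0$, it remains to prove that $J$ is nilpotent.

Apply Proposition \ref{oneside} to $\tilde M$ with $v=\tilde M(s)^{-1}w$, $[a,b]=[s,s+R]$ and $E=[s+R/2,s+R]$. Letting $s\to\infty$ gives $\|w\|\le(C+1)\sup_{h\in[R/2,R]}\|e^{hJ}w\|$ for all $w$ and $R$. So $J$ has no eigenvalue with negative real part. As its trace is zero, all its eigenvalues are purely imaginary.

If $i\omega\ne0$ were an eigenvalue, some matrix coefficient of $e^{hJ}$ would equal $\cos\omega h$. Linear combinations of the entries of $\tilde M$ would then have arbitrarily many sign changes, arbitrarily far out. This contradicts the bound on zeros in Lemma \ref{scalar} below.
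\end{proof}

Lemma \ref{direction} proves part (i) of Theorem \ref{D}. From now on we are in the setting of part (ii) with $\rho$ non-trivial, and we put $U=\exp(\R\xi_0)$. The next lemma is a continuous time counterpart of \cite[Proposition 6.1]{Ri}.

\begin{Lemma}\label{invariance}
Every weak-$*$ limit of $\nu_T$ is $U$-invariant.
\end{Lemma}

\begin{proof}
Substitute $s=\tau(t)$, so that $dt=w(s)\,ds$ with $w(\tau(t))=1/\tau'(t)$. The function $w$ is monotone on some $[s_0,\infty)$, and $\max_{[s_0,\tau(T)]}w=o(T)$ because $t\tau'\to\infty$. Hence, for bounded $f$ and fixed $h>0$,
\[
\int_{s_0}^{\tau(T)}\big(f(s+h)-f(s)\big)w(s)\,ds=O\Big(h\|f\|_\infty\max_{[s_0,\tau(T)]}w\Big)=o(T).
\]
Take $f(s)=F(\tilde\sigma(s)x)$ with $F\in C_c(G/\Gamma)$. By Lemma \ref{direction} and uniform continuity, $f(s+h)-F(\exp(h\xi_0)\tilde\sigma(s)x)\to0$. The lemma follows.
\end{proof}

\subsection{No escape of mass}

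The following is a qualitative, one-sided version of the marking theorem of \cite{KM}.

\begin{Lemma}\label{marking}
For every $k\ge0$ and $\eta\in(0,1)$ there is $\delta>0$ with the following property. Let $C\ge1$, $r>0$ and $a_0\le a_1<a_2$. Let $\mathcal P$ be a partially ordered set whose chains have at most $k$ elements. Let $h_p\colon[a_0,a_2]\to[0,\infty)$, $p\in\mathcal P$, be continuous functions such that
\begin{enumerate}[label=(\alph*)]
\item $h_p(a)\le C\sup_Eh_p$ whenever $E\subset[a,b]\subset[a_0,a_2]$ and $|E|\ge\delta(b-a)>0$;
\item $\max_{[a_0,a_1]}h_p>r$ for every $p$;
\item only finitely many $h_p$ take a value at most $r$.
\end{enumerate}
Put $\epsilon=r/(2C)$. Then the set $B$ of $t\in[a_1,a_2]$ for which $(h_p(t))_{p\in\mathcal P}$ is not $(\epsilon,r)$-marked satisfies $|B|\le\eta(a_2-a_0)$.
\end{Lemma}

\begin{proof}
We use induction on $k$. For $k=0$ every point is marked. For $k\ge1$, put $\theta=\eta/2$ and $\eta'=\theta^2/3$. Let $\delta$ be the smaller of $\eta'$ and the number provided for $k-1$ and $\eta'$.

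Suppose $|B|>\eta(a_2-a_0)$, and let $z$ maximize $t\mapsto|B\cap[a_0,t]|-\eta(t-a_0)$ on $[a_0,a_2]$. Then $z>a_1$ and
\begin{equation}\label{sun}
|B\cap[z-u,z]|\ge\eta u\qquad\text{for }0\le u\le z-a_0.
\end{equation}
In particular $z\in\overline B$. At each point of $B$ some $h_p$ is smaller than $\epsilon$, since the empty chain does not mark it. By (c), some $h_p(z)\le\epsilon<r$. So there is a largest $u\in(0,z-a_0]$ such that some $h_p$ is at most $r$ on $[z-u,z-\theta u]$. Fix this $u$ and such a $p$, and put
\[
a_0'=\max(a_0,z-u/\theta),\qquad a_1'=\max(a_1,z-u),\qquad a_2'=z-\theta u.
\]
Since $B\subset[a_1,a_2]$, inequality \eqref{sun} gives
\begin{equation}\label{dense}
|B\cap[a_1',a_2']|\ge(\eta-\theta)u=\theta u\ge\theta^2(a_2'-a_0').
\end{equation}
Every $q\in\mathcal P$ satisfies $\max_{[a_0',a_1']}h_q>r$. If $a_0'=a_0$, this follows from (b). Otherwise it follows from the maximality of $u$, tested against $u/\theta$.

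So the induction hypothesis applies to $a_0',a_1',a_2'$ and the set $\mathcal P'$ of elements other than $p$ that are comparable with $p$. Outside a set of measure $\eta'(a_2'-a_0')$, each $t\in[a_1',a_2']$ is marked for $\mathcal P'$ by some chain $\Sigma$.

Next choose $a\in[a_0',a_1']$ with $h_p(a)>r$. By (a), applied on $[a,a_2']$, the set of $t\in[a_1',a_2']$ with $h_p(t)<\epsilon$ has measure at most $\delta(a_2'-a_0')$. At every remaining $t$ we have $\epsilon\le h_p(t)\le r$, so $\Sigma\cup\{p\}$ marks $t$ for $\mathcal P$. Thus $|B\cap[a_1',a_2']|\le2\eta'(a_2'-a_0')$, which contradicts \eqref{dense}.
\end{proof}

\begin{Proposition}\label{tight}
Every weak-$*$ limit of $\nu_T$ is a probability measure.
\end{Proposition}

\begin{proof}
Replacing $\Gamma$ by a conjugate, assume $x=\Gamma$. Take the data of Proposition \ref{cusps} and put $h_p(t)=\|\sigma(t)v_p\|$. The representations $\bigwedge\g_i$ of $H$ are rational, and $\inf_p\|v_p\|>0$. By $(\mathrm D_2)$ there is $r\le r_0$ with $\max_{[T/4,T/2]}h_p>r$ for all $p$ and all large $T$.

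Given $\eta$, take $\delta$ from Lemma \ref{marking}. By Proposition \ref{oneside}, hypothesis (a) holds on $[T/4,T]$ for all large $T$, with a constant independent of $T$. Apply Lemma \ref{marking} with $(a_0,a_1,a_2)=(T/4,T/2,T)$ to each $\mathcal P_i$. We obtain a compact set, independent of $T$, that contains $\sigma(t)x$ for all $t\in[T/2,T]$ outside a set of measure $O(\eta T)$. The implied constant is the number of indices $i$. Summing over dyadic intervals proves the proposition.
\end{proof}

\subsection{The singular sets}

Assume now that $x=\Gamma$ and that $\rho(H)x$ is dense in $G/\Gamma$. Let $\nu$ be a weak-$*$ limit of $\nu_T$. For $L\in\mathscr L$, let $X_L$ be the set of points $g\Gamma$ with $g^{-1}Ug\subset L$ and $\overline{Ug\Gamma}=gL\Gamma$. These sets cover $G/\Gamma$. They are Borel, because $X_L$ is the image of $\{g:g^{-1}Ug\subset L\}$ minus the corresponding images for members of $\mathscr L$ of smaller dimension.

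\begin{Proposition}\label{singular}
If $\nu(X_L)>0$, then $L$ is normal in $G$.
\end{Proposition}

\begin{proof}
Let $V=\bigwedge^{\dim L}\g$ and $A=\{w\in V:\xi_0\wedge w=0\}$, and let $Q$ be the orthogonal projection onto $A^\perp$. Then $gp_L\in A$ if and only if $g^{-1}Ug\subset L$. Call the vectors in $g\Gamma p_L$ the \emph{representatives} of $g\Gamma$.

A point of $X_L$ has exactly one representative in $A$, up to sign. Indeed, write it as $g\Gamma$ with $g$ as in the definition of $X_L$, and suppose $g\gamma p_L\in A$. Then $gL\Gamma=\overline{Ug\Gamma}\subset g\gamma L\Gamma$. Hence $L=\gamma L\gamma^{-1}$, and $\gamma p_L=\pm p_L$.

Choose $R>0$ and a compact set $K\subset X_L$ with $\nu(K)=2\delta>0$ whose points have their representatives in $A$ of norm less than $R$. Let $C$ be given by Proposition \ref{oneside} for $\delta$ and the action of $\sigma(t)$ on $V$. Put $R'=(C+1)R+1$, and for $\eta>0$ define
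\[
\Phi=\{w:\|w\|\le R',\ \|Qw\|\le\eta\},\qquad\Psi=\{w:\|w\|<R,\ \|Qw\|<\eta/(3C)\}.
\]
The closure of $\Psi$ lies in the interior of $\Phi$.

\medskip\noindent\textbf{Claim.} \emph{For small $\eta$ there is an open set $\Omega\supset K$ each of whose points has a representative in $\Psi$ and, up to sign, no other representative in $\Phi$.}\medskip

Having a representative in $\Psi$ is an open condition that holds on $K$. If the uniqueness failed for all small $\eta$, there would be $g_i\to g$ with $g\Gamma\in K$, and $q_i\ne\pm q_i'$ in $\Gamma p_L$, such that $g_iq_i$ and $g_iq_i'$ are bounded and approach $A$. By Theorem \ref{ratner}(ii), $q_i$ and $q_i'$ are constant along a subsequence. Then $g\Gamma$ has two representatives in $A$ that do not agree up to sign, which is impossible. This proves the claim.

Fix such $\eta$ and $\Omega$, and let $B=\{t:\sigma(t)x\in\Omega\}$. The upper density of $B$ is at least $\nu(\Omega)\ge2\delta$, so $t\mapsto|B\cap[1,t]|-\delta t$ is unbounded above. Hence there are arbitrarily large $z$ at which this function attains its maximum over $[1,z]$. For such $z$,
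\[
|B\cap[a,z]|\ge\delta(z-a)\qquad\text{for all }a\in[1,z].
\]
In particular $z\in\overline B$, so $\sigma(z)q\in\overline\Psi$ for some $q\in\Gamma p_L$. Let $a\in[z/2,z)$ be minimal such that $\sigma(t)q\in\Phi$ for all $t\in[a,z]$. By the claim, $\sigma(t)q\in\Psi$ for all $t$ in $E=B\cap[a,z]$. For large $z$, Proposition \ref{oneside} with $\epsilon=\eta/(3R)$ gives
\[
\|\sigma(a)q\|\le(C+1)R<R',\qquad\|Q\sigma(a)q\|\le\eta/3+\eta/3<\eta.
\]
So $\sigma(a)q$ is an interior point of $\Phi$, and minimality forces $a=z/2$. Now $(\mathrm D_2)$ gives $\|q\|\le R'/\kappa$.

Only finitely many $q\in\Gamma p_L$ satisfy this bound, so one of them occurs for arbitrarily large $z$. By $(\mathrm D_1)$ it is fixed by $\rho(H)$. Let $F$ be its stabilizer in $G$. The set $F\Gamma=\{g:g^{-1}q\in\Gamma q\}$ is closed and contains the dense set $\rho(H)\Gamma$, so it equals $G$. Since $\Gamma$ is countable and $G$ is connected, $F=G$. Thus a conjugate of $L$ is normal, and hence so is $L$.
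\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{D}(ii)]
We use induction on $\dim G$. Rational representations send unipotent elements to unipotent elements, so Theorem \ref{ratner} applies to $\rho(H)$. Replace $G$ by the closed connected subgroup whose orbit is $\overline{\rho(H)x}$, and $\Gamma$ by the stabilizer of $x$ in it. We may then assume that $x=\Gamma$ and that $\rho(H)x$ is dense. If $\rho$ is trivial there is nothing to prove.

Otherwise let $\nu$ be a weak-$*$ limit of $\nu_T$. It is a $U$-invariant probability measure, by Lemma \ref{invariance} and Proposition \ref{tight}. By Proposition \ref{singular}, every $L$ with $\nu(X_L)>0$ is normal, and therefore contains $U$. If $L$ and $L'$ are two such groups and $y\in X_{L'}$, then $L'y=\overline{Uy}\subset Ly$, so $L'\subset L$. By symmetry there is just one such $L$, and $\nu(X_L)=1$.

For $F\in C_c(G/\Gamma)$, put $\bar F(y)=\int F\,d\mu_{Ly}$. This is a continuous function on the quotient $G/L\Gamma$ of $G/L$ by the lattice $L\Gamma/L$. Theorem \ref{ratner}(i) and the $U$-invariance of $\nu$ give $\int F\,d\nu=\int\bar F\,d\nu$. Since $\dim G/L<\dim G$, the induction hypothesis shows that $\nu$ projects to the invariant probability measure on $G/L\Gamma$. Hence $\int F\,d\nu=\int F\,d\mu_{G/\Gamma}$. As $\nu$ was an arbitrary limit, the proof is complete.
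\end{proof}

\section{A one-sided Remez inequality}\label{remez}

It remains to prove Propositions \ref{oneside} and \ref{PU}. Both rest on a scalar inequality, which we prove by P\'olya's method of repeated division and differentiation.

\begin{Lemma}\label{scalar}
Let $f_1\prec\dots\prec f_m$ be eventually positive functions in $\Hardy$, and let $\epsilon>0$. There are $C$ and $t_0$ such that every non-trivial linear combination $f$ of $f_1,\dots,f_m$ has at most $m-1$ zeros in $[t_0,\infty)$ and satisfies
\[
\frac{|f(a)|}{f_1(a)}\le C\Big(\frac ba\Big)^{\epsilon}\Big(\frac{b-a}{|E|}\Big)^{m-1}\sup_E\frac{|f|}{f_1}
\]
whenever $t_0\le a<b$, $E\subset[a,b]$ and $|E|>0$. If $f_{j+1}/f_j\succ t$ for all $j$, the factor $(b/a)^\epsilon$ can be omitted.
\end{Lemma}

\begin{proof}
Suppose first that $f_{j+1}/f_j\succ t$ for all $j$. We use induction on $m$, the case $m=1$ being trivial. Put $y=f/f_1$ and $g_j=(f_{j+1}/f_1)'$. Then $y'$ lies in the span of $g_1,\dots,g_{m-1}$. Each $g_j$ tends to $\infty$, so it is eventually increasing. By the product rule, $g_{j+1}/g_j\ge f_{j+2}/f_{j+1}\succ t$. So the induction hypothesis applies to $y'$, and Rolle's theorem gives the bound on zeros.

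Let $\mu=\sup_E|y|$. The function $y$ is monotone on each of at most $m$ intervals covering $[a,b]$, so $\int_E|y'|\le2m\mu$. Hence $|y'|\le4m\mu/|E|$ on a set $E'\subset E$ with $|E'|\ge|E|/2$. For $a\le t\le\inf E'$, apply the induction hypothesis on $[t,b]$. Since $g_1$ is increasing, it gives
\[
|y'(t)|\ll\Big(\frac{b-a}{|E|}\Big)^{m-2}\frac\mu{|E|}.
\]
Integrating from $a$ to $\inf E'$, where $|y|\le\mu$, proves the inequality.

In general, choose a weight $S$ with $S\prec t$ and $S\prec f_{j+1}/f_j$ for all $j$. The first case applies in the variable $s=S(t)$. The function $S'$ is eventually decreasing. With $\epsilon'=\epsilon/m$, the function $t^{1+\epsilon'}S'(t)$ is eventually increasing, since otherwise $S'$ would be integrable. Therefore $|S(E)|\ge S'(b)|E|$ and
\[
S(b)-S(a)\le S'(b)\int_a^b(b/u)^{1+\epsilon'}du\ll S'(b)(b/a)^{\epsilon'}(b-a).
\]
Together these give
\begin{equation}\label{clock}
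\frac{S(b)-S(a)}{|S(E)|}\ll\Big(\frac ba\Big)^{\epsilon'}\frac{b-a}{|E|},
\end{equation}
and the lemma follows.
\end{proof}

The difficulty in passing to vectors is that some entries of $M$ may decay. We show that those which decay appreciably across $[a,b]$ are negligible there.

\begin{proof}[Proof of Proposition \ref{oneside}]
Let $f_1\prec\dots\prec f_m$ be a basis of eventually positive functions for the span of $1$ and the entries of $M$, with $f_p=1$. Write $M=\sum f_jL_j$ with constant linear maps $L_j$. The hypothesis on $M$ means that
\begin{equation}\label{inj}
\|v\|\ll\sum_{j\ge p}\|L_jv\|.
\end{equation}
By \eqref{clock}, the substitution $s=S(t)$ changes the density of $E$ in $[a,b]$ by at most a bounded factor downwards when $b\le4a$. So it suffices to prove the inequality for all $b>a$ under the assumption that $f_{j+1}/f_j\succ t$ for all $j$. Choose $t_0$ so that these ratios increase on $[t_0,\infty)$ and Lemma \ref{scalar} applies there to each family $f_q,\dots,f_m$. Let $a\ge t_0+1$. Implied constants may depend on $M$ and $\delta$.

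Let $q\le p$ be minimal such that, for $q\le j<p$, the ratio $f_{j+1}/f_j$ grows by a factor of at most $2$ from $a$ to $b$. Then $f_q\ge2^{-m}f_q(a)$ on $[a,b]$. Write $M=M_1+M_2$ with $M_1=\sum_{j\ge q}f_jL_j$. Lemma \ref{scalar}, applied to the coordinates of $QM_1v$, gives
\begin{equation}\label{mainpart}
\|QM_1(a)v\|\ll\sup_E\|QM_1v\|.
\end{equation}
If $q=1$, we are done. Otherwise $d=f_{q-1}/f_q$ satisfies $d(b)<d(a)/2$.

Apply Lemma \ref{scalar} on $[t,b]$ for $t\in[t_0,t_0+1]$, with the same set $E$. By the bound on zeros, $f_q,\dots,f_m$ are linearly independent on $[t_0,t_0+1]$. With \eqref{inj} we obtain
\[
\|v\|\ll\sup_{[t_0,t_0+1]}\|M_1v\|\ll\frac1{f_q(a)}\Big(\frac b{b-a}\Big)^{m-1}\sup_E\|M_1v\|.
\]
Since $\|M_2(t)\|\ll f_{q-1}(a)$ for $t\ge a$, it follows that
\begin{equation}\label{minor}
\sup_{[a,b]}\|M_2v\|\ll d(a)\Big(\frac b{b-a}\Big)^{m-1}\sup_E\|M_1v\|.
\end{equation}
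The function $e=d^{1/m}\in\Hardy$ tends to $0$, so $te'(t)\to0$. For large $a$ we therefore have
\[
(1-2^{-1/m})e(a)\le e(a)-e(b)\le\log(b/a),
\]
and hence $(b-a)/b\ge\frac12\min(1,\log(b/a))\gg e(a)$. So the factor in \eqref{minor} is $O(e(a))$, which tends to $0$ as $a\to\infty$.

For large $a$ this gives first $\sup_E\|M_1v\|\le2\sup_E\|Mv\|$, and then $\sup_{[a,b]}\|M_2v\|=o(1)\sup_E\|Mv\|$. Together with \eqref{mainpart} this proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PU}]
Take $W(t)=t$ and write $\phi=\beta\psi$ as in Lemma \ref{hull}. It suffices to prove $\UW$ for the action $M(t)$ of $\psi(t)$ on a rational representation $V$. Write $V=V_0\oplus V_1$, where $V_0$ is the space of $H$-fixed vectors. We may assume $V_1\ne0$.

Let $f_1\prec\dots\prec f_m$ be a basis of eventually positive functions for the span of the entries of $M$, and write $M=\sum f_jL_j$. Let $q$ be minimal such that $f_q\succ t^c$ for some $c\in(0,1)$, and fix such a $c$. Put $M_1=\sum_{j\ge q}f_jL_j$. Then $\|M-M_1\|\prec t^{c/4}$. By $\PW$, the index $q$ exists and $\|v_1\|\ll\sum_{j\ge q}\|L_jv_1\|$ for $v_1\in V_1$.

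We claim that every function $y=y_0+\sum_{j\ge q}y_jf_j$ with real coefficients satisfies
\begin{equation}\label{coeff}
|y_0|+T^{c/2}\sum_{j\ge q}|y_j|\ll\sup_{[T/2,T]}|y|\qquad\text{for large }T.
\end{equation}
Normalize the right side to be $1$. The derivative $y'$ lies in the span of $f_q'\prec\dots\prec f_m'$, so it vanishes identically or has fewer than $m$ zeros. Hence $\int_{T/2}^T|y'|\le2m$, and $|y'|\le8m/T$ on a set $E\subset[T/2,T]$ with $|E|\ge T/4$. The function $t^{1-c}f_q'(t)$ tends to $\infty$, so it is eventually increasing. Lemma \ref{scalar}, applied on $[t,T]$ with $\epsilon=c/2$, gives
\[
|y'(t)|\ll\Big(\frac Tt\Big)^{c/2}\Big(\frac Tt\Big)^{1-c}\frac1T=t^{c/2-1}T^{-c/2}\qquad(t_0\le t\le T/2).
\]
Restricting to $[t_0,t_0+1]$ shows that $|y_j|\ll T^{-c/2}$ for $j\ge q$. Integrating over $[t_0,T/2]$ shows that $|y(t_0)|\ll1$. This proves \eqref{coeff}.

Now let $v=v_0+v_1$ with $v_i\in V_i$. Apply \eqref{coeff} to the coordinates of $v_0+M_1v_1=Mv-(M-M_1)v_1$. We get
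\[
\|v_0\|+T^{c/2}\|v_1\|\ll\sup_{[T/2,T]}\|Mv\|+T^{c/4}\|v_1\|.
\]
For large $T$ the last term is absorbed by the left side, and $\UW$ follows.
\end{proof}

\end{document}
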